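# One Random Bit Is Optimal for Any-Order Online Interval Selection

Claude

*Autonomous unpublished manuscript*

## Abstract

Intervals arrive in an arbitrary order, and an online algorithm must maintain a set of disjoint intervals. It may revoke earlier acceptances. Borodin and Karavasilis showed that with $k$ distinct lengths the optimal ratio for deterministic and for memoryless randomized algorithms is $2k$. For general randomized algorithms and unrestricted lengths, the known bounds were $4/3$ and $6$.

We show that the optimal randomized ratio is exactly $2$. A single random bit gives expected profit at least $(\mathrm{OPT}+1)/2$ for any number of lengths. This is best possible, including the additive term, even with two lengths. We also show that beating $2$ requires linearly many advice bits, that ratio $20/11$ is achievable with one length, and that the weighted problem has randomized ratio $\Theta(k)$.

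## 1. Model and results

The input is a finite sequence of nonempty intervals $I=[\ell(I),r(I))$. When an interval arrives, the algorithm accepts or rejects it, and may discard intervals it holds. The held intervals must always be pairwise disjoint. Rejected and discarded intervals are lost.

We write ALG for the number of intervals held at the end, and OPT for the maximum number of pairwise disjoint input intervals. In the weighted problem both denote total weight. An algorithm is *$c$-competitive* if there is a constant $\beta$ such that $c\,\mathbb E[\mathrm{ALG}]\ge \mathrm{OPT}-\beta$ on every fixed input. Thus the adversary is oblivious. Our upper bounds have $\beta=0$, and our lower bounds hold for every $\beta$.

One may require that an interval be discarded only when a conflicting interval is accepted. This changes nothing: postponing each discard until it is forced maintains a feasible superset of the original solution.

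### Previous work

- **Deterministic and memoryless algorithms.** No deterministic algorithm has a constant ratio (Garay et al. [10]). With at most $k$ lengths, Borodin and Karavasilis [3] proved that the optimal ratio is $2k$, both for deterministic and for memoryless randomized algorithms.
- **Randomized algorithms.** Adler and Azar [1] obtained ratio $16$. Emek, Halldórsson and Rosén [8] improved this to $6$, using $O(\mathrm{OPT})$ memory. This is still the bound quoted in 2026 by Borodin, He and Mottu [2]. The best lower bound we know of is $4/3$ [3].
- **Advice.** Li, Lavasani and Pankratov [11] showed that about $N/4$ advice bits are needed to be optimal on $N$ intervals. The appendix of [3] asks whether one random bit suffices for ratio $2$, and whether more randomness or logarithmic advice can beat $2$.
- **Arbitrary weights.** With $k$ lengths, [3] gives a randomized upper bound of $2k$ and notes a lower bound of $\Omega(\sqrt k)$ due to Canetti and Irani [5]. For one length, Epstein and Levin [9] proved a lower bound of $1+\ln 2$.

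### New results

**Theorem 1.** There are two deterministic online algorithms, Red and Blue, whose solutions satisfy
$$|\mathrm{Red}|+|\mathrm{Blue}|\ \ge\ \mathrm{OPT}+1$$
on every nonempty unweighted input. Choosing between them with one fair bit gives $\mathbb E[\mathrm{ALG}]\ge(\mathrm{OPT}+1)/2$. The algorithms only compare endpoints, store $O(\mathrm{OPT})$ intervals, and take $O(\log(\mathrm{OPT}+1))$ time per arrival.

**Theorem 2.** The following hold on unweighted inputs with only two lengths.

(a) For every randomized online algorithm, every $n\ge1$ and every $\varepsilon>0$, some input has $\mathrm{OPT}=2n+1$ and $\mathbb E[\mathrm{ALG}]\le(\mathrm{OPT}+1)/2+\varepsilon$.

(b) For every fixed $c<2$, a $c$-competitive deterministic algorithm with advice needs $\Omega(N)$ advice bits on inputs of at most $N$ intervals.

**Theorem 3.** For unweighted intervals of a single length, the optimal randomized ratio lies between $3/2$ and $20/11$.

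**Theorem 4.** For weighted intervals with at most $k$ lengths, every randomized algorithm has ratio at least $k+\frac12$.

The bounds on the optimal randomized ratio change as follows.

| Setting | Previously | Now |
|---|---|---|
| Unweighted, unrestricted lengths | $[4/3,\ 6]$ | **exactly $2$** |
| Unweighted, $k\ge2$ lengths | $[4/3,\ \min(2k,6)]$ | **exactly $2$** |
| Unweighted, one length | $[4/3,\ 2]$ | $[3/2,\ 20/11]$ |
| Weighted, $k$ lengths | $[\Omega(\sqrt k),\ 2k]$ | $[k+\frac12,\ 2k]$ |

In particular, randomization with memory beats the unweighted $2k$ bound of [3] for every $k$. Our lower-bound instances have rational endpoints. So $2$ is also the exact ratio for the problem of [1]: preemptive edge-disjoint paths on line graphs of unbounded size.

## 2. The algorithm: proof of Theorem 1

As in [1, 8], we maintain a small number of feasible solutions and follow a random one. We certify an upper bound on OPT by keeping a segment inside every input interval. This idea comes from the virtual intervals of [8] and the windows of Cabello and Pérez-Lantero [4].

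The new ingredient is to keep one interval for each *gap* between these segments, and to tie it to just one side of its gap. Conflicts then occur only in isolated pairs, so two colours suffice.

### 2.1 State and invariants

We maintain pairwise disjoint nonempty half-open intervals $C_1,\dots,C_m$, ordered from left to right and called **cores**. They need not be input intervals. They split the line into
$$G_0,\ C_1,\ G_1,\ C_2,\ \dots,\ C_m,\ G_m.$$
The sets $G_i$ are the **gaps**. If two cores abut, the empty set between them still counts as a gap. Initially $m=0$ and the only gap is $\mathbb R$.

After the first arrival, every gap $G$ has exactly one **token**, consisting of:

- a colour, red or blue;
- a **home** $h(G)$, which is one of the cores adjacent to $G$;
- an input interval $J(G)$, which the token **holds**.

The **territory** of the token is $G\cup h(G)$. A core keeps its identity when it shrinks, and the points it loses join the adjacent gaps. We maintain three invariants.

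- **(A)** Every interval that has arrived contains a core.
- **(B)** Every token holds an interval contained in its territory.
- **(C)** Two tokens with the same home have different colours.

### 2.2 Update rules

To *install* $I$, where $I$ has just become a core, means to create tokens for the two gaps adjacent to it. Both have this core as their home, and both hold $I$. The left token is red and the right token is blue.

When $I$ arrives, apply the first rule that fits.

1. **$I$ contains a core.** Do nothing.
2. **$I$ lies in a gap $G$.** Delete the token of $G$, if any. Make $I$ a new core and install it.
3. **$I$ lies in a core $C$.** Delete the tokens of both gaps adjacent to $C$. Shrink $C$ to $I$ and install it.
4. **Otherwise**, let $G$ be the gap given by Lemma 5 below.
   - (a) If $I$ meets a core $C\ne h(G)$, shrink $C$ to $C\cap I$. No token takes $I$.
   - (b) If not, shrink $C=h(G)$ to $C\cap I$ and set $J(G):=I$. The token keeps its colour and home.

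Red's solution consists of the intervals held by red tokens, and Blue's of those held by blue tokens. Each algorithm maintains the whole structure in memory.

**Lemma 5.** If Rules 1–3 do not apply, there is a gap $G$ such that:

(i) $I$ lies in the union of $G$ and its adjacent cores, and meets at least one of these cores;

(ii) for each core $C$ that $I$ meets, $C\cap I$ is an end segment of $C$ on the side facing $G$.

*Proof.* Since $I$ lies in no gap, it meets a core $C$. Neither of $I,C$ contains the other, so up to symmetry
$$\ell(C)<\ell(I)<r(C)<r(I).$$
Let $G$ be the gap to the right of $C$. Then $C\cap I$ is a final segment of $C$. If a core $C'$ follows $G$, then $\ell(I)<\ell(C')$ and $C'\not\subseteq I$, so $r(I)<r(C')$. Hence $I\subseteq C\cup G\cup C'$, and $C'\cap I$ is empty or an initial segment of $C'$. If no core follows $G$, then $I\subseteq C\cup G$. ∎

**Lemma 6.** After every arrival, each gap has one token and (A)–(C) hold.

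*Proof.* Rules 2 and 3 give each affected gap one new token. The other rules neither create nor delete gaps or tokens.

*(A).* Cores shrink but never become empty or disappear, so earlier intervals still contain a core. After each rule, $I$ contains a core.

*(C).* An existing token never changes its colour or home. When a pair is installed, its members have different colours, and they occupy both gaps adjacent to their home. No other token can have that home.

*(B).* Rule 1 changes nothing. In Rules 2 and 3, the new tokens hold an interval equal to their home. Every surviving token has the same gap and home, as sets, as before.

In Rule 4, let $C$ be the core that shrinks, and let $G'$ be the other gap adjacent to $C$. By Lemma 5(ii), all points removed from $C$ join $G'$. Thus $G$ is unchanged, $G'$ grows, and $C\cup G'$ is unchanged. So the territory of the token of $G'$ does not shrink, whichever core is its home.

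The only other token that can be affected is that of $G$. In Rule 4(a), its gap, home and interval are unchanged. In Rule 4(b), $I$ meets no core other than $C$, so Lemma 5(i) gives $I\subseteq G\cup(C\cap I)$. This set is the token's new territory. ∎

### 2.3 Analysis

Cores and gaps partition the line, and distinct tokens have distinct gaps. Therefore two territories intersect only if their tokens have the same home. By (B) and (C), tokens of the same colour hold pairwise disjoint intervals, and in particular distinct ones.

Tokens never change colour, and a token only ever acquires the interval that has just arrived. Hence Red and Blue are both valid online algorithms.

There are $m+1$ tokens, so $|\mathrm{Red}|+|\mathrm{Blue}|=m+1$. By (A), disjoint input intervals contain distinct cores, so $\mathrm{OPT}\le m$. Together,
$$\mathrm{OPT}+1\ \le\ m+1\ =\ |\mathrm{Red}|+|\mathrm{Blue}|\ \le\ 2\,\mathrm{OPT}.$$
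The first inequality is the claimed guarantee, and the last gives the memory bound.

Store the cores in a balanced search tree. Locating the endpoints of $I$ and inspecting the neighbouring cores determines the rule, and each rule changes $O(1)$ records. This gives the time bound and proves Theorem 1. ∎

With more random bits, the guarantee also holds with high probability.

**Corollary 7.** There is an online algorithm such that, on every nonempty unweighted input and for every $t>0$,
$$\Pr\left[\mathrm{ALG}\le \tfrac{\mathrm{OPT}+1}{2}-t\right]\le e^{-2t^2/\mathrm{OPT}}.$$

*Proof.* At each installation, use an independent fair coin to decide which of the two tokens is red, and follow Red. The proof above still applies, and nothing except the colours depends on the coins.

Suppose that $u$ installed pairs have both tokens alive at the end, and $s$ have exactly one. Then $2u+s=m+1$, and ALG is distributed as $u+\mathrm{Bin}(s,\frac12)$. Its mean is $(m+1)/2\ge(\mathrm{OPT}+1)/2$. The value $u+s$ has positive probability, so $s\le\mathrm{OPT}$. Hoeffding's inequality gives the claim. ∎

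## 3. Lower bounds

We hide one useful interval in a stack of slightly shifted copies. Such stacks are a known device in streaming lower bounds [4, 8]. Chains of hidden indices are used in [6, 7], and [7] rules out constant-factor approximations in sublinear space for weighted intervals. Here the obstacle is not memory: a feasible solution can contain only one member of a stack.

### 3.1 The scaffold

Fix integers $n\ge1$ and $q\ge2$. Put $\delta_j=q^{-j}$ and $\eta=\delta_n$. Choose $t_1,\dots,t_n$ independently and uniformly from $\{1,\dots,q\}$.

Set $x_1=0$. For $j=1,\dots,n$, present **stack $j$**, consisting of the unit intervals
$$I_{j,a}=[\,x_j+a\delta_j,\ x_j+a\delta_j+1\,),\qquad a=1,\dots,q.$$
Call $M_j=I_{j,t_j}$ **special**, and set $x_{j+1}=r(M_j)$. Define $n+1$ **holes**, each of length $\eta$:
$$H_{j-1}=[\,\ell(M_j)-\eta,\ \ell(M_j)\,)\quad(1\le j\le n),\qquad H_n=[\,r(M_n),\ r(M_n)+\eta\,).$$
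All stacks and holes lie in $[0,n+2)$, because $\sum_{j=1}^n q\delta_j+\eta<2$.

**Lemma 8.**

(i) $H_0,M_1,H_1,\dots,M_n,H_n$ are pairwise disjoint.

(ii) Every non-special stack interval contains a hole.

(iii) Whatever arrives after the scaffold, an online algorithm ends with the special intervals of $s$ prescribed stacks with probability at most $q^{-s}$.

*Proof.* For $j<n$ we have
$$\ell(M_{j+1})-r(M_j)=t_{j+1}\delta_{j+1}\in[\eta,\delta_j].$$
This proves (i). Together with $\eta\le\delta_j$, it also gives, for $1\le j\le n$,
$$H_{j-1}\subseteq[\ell(M_j)-\delta_j,\ \ell(M_j)),\qquad H_j\subseteq[r(M_j),\ r(M_j)+\delta_j).$$
A non-special member of stack $j$ is a translate of $M_j$ by a distance in $[\delta_j,1)$. A left translate therefore contains $H_{j-1}$, and a right translate contains $H_j$. This proves (ii).

For (iii), fix the algorithm's coins. The members of a stack pairwise intersect. So when stack $j$ has been presented, the algorithm holds at most one member, and all the others are lost. Its choice depends only on $t_1,\dots,t_{j-1}$. Conditioned on these values, it holds $M_j$ with probability at most $1/q$. Multiplying the conditional bounds gives (iii). ∎

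### 3.2 Proof of Theorem 2

Present the scaffold, and then present the holes themselves as input intervals. The only lengths are $1$ and $\eta$. By Lemma 8(i) and (ii), $\mathrm{OPT}=2n+1$.

Let $Z$ be the number of special intervals in the algorithm's final solution. Every other interval in that solution contains a hole, so
$$\mathrm{ALG}\le n+1+Z.$$

**(a)** By Lemma 8(iii), $\mathbb E Z\le n/q$, where the expectation is over both the input and the algorithm. Take $q\ge n/\varepsilon$. By averaging, some fixed input has $\mathbb E[\mathrm{ALG}]\le n+1+\varepsilon$. Letting $n$ grow rules out every ratio below $2$.

**(b)** Choose $\theta\in(0,1)$ with $c(1+\theta)<2$, and fix $q\ge4^{1/\theta}$. For any deterministic algorithm, Lemma 8(iii) and a union bound over sets of stacks give
$$\Pr[Z\ge\theta n]\le 2^nq^{-\theta n}\le2^{-n}.$$
An algorithm that reads at most $n-1$ advice bits on these inputs behaves as one of $2^{n-1}$ deterministic algorithms. By another union bound, there is an input on which all of them have $\mathrm{ALG}<(1+\theta)n+1$. For large $n$ this contradicts $c$-competitiveness. So at least $n$ bits are needed on inputs of $(q+1)n+1$ intervals. ∎

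Theorems 1 and 2 answer the phase-transition question of [3] for unweighted intervals. One bit of randomness or advice achieves ratio $2$. Neither unlimited randomness nor sublinear advice does better.

### 3.3 The lower bound in Theorem 3

Present a scaffold with a single stack. Then present the two unit intervals that abut $M_1$ on the left and on the right. Call this the **basic instance**. It lies in $[-1,3)$.

The last two intervals contain $H_0$ and $H_1$, respectively. By Lemma 8(ii), a feasible set without $M_1$ has size at most $2$. Thus $\mathrm{OPT}=3$ and $\mathbb E[\mathrm{ALG}]\le2+1/q$. Taking many independent copies placed far apart, and letting $q\to\infty$, rules out every ratio below $3/2$. ∎

### 3.4 Proof of Theorem 4

Fix $n$ and $q$, and put $V_h=(n+1)^{h-1}$. We define random instances of levels $h=1,\dots,k$, all contained in $[-1,n+2)$.

- Level $1$ is the basic instance with all weights $1/2$.
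- Level $h+1$ begins with a scaffold of $n$ stacks whose intervals have weight $V_h$. Then, for each hole in turn, present an independent level-$h$ instance under the increasing affine map from $[-1,n+2)$ onto that hole. Its weights are unchanged.

The holes of a scaffold have equal length, so a level-$h$ instance uses at most $h$ lengths. Call an interval special if it is the special member of a stack at any level.

**Claim.** In a level-$h$ instance, a feasible set with no special interval has weight at most $V_h$.

For $h=1$ this was shown in Section 3.3. At level $h+1$, assign each chosen interval of the top scaffold to a hole it contains, using Lemma 8(ii). Assign every other chosen interval to the hole it lies in. By feasibility, each hole receives either a single interval of weight $V_h$, or a feasible set with no special interval from its own level-$h$ instance. So each hole receives weight at most $V_h$. The total is at most $(n+1)V_h=V_{h+1}$, which proves the claim.

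Now take all special intervals, together with the last two intervals of every basic instance. This set is feasible by Lemma 8(i). Its weight $W_h$ satisfies
$$W_1=\tfrac32,\qquad W_{h+1}=nV_h+(n+1)W_h.$$
Hence $\mathrm{OPT}\ge W_k$ on every level-$k$ instance, and
$$\frac{W_k}{V_k}=\frac32+(k-1)\frac{n}{n+1}.$$

When any stack has just been presented, its special index is independent of the input so far. As in Lemma 8(iii), the algorithm ends with that special interval with probability at most $1/q$. The special intervals have total weight at most $W_k$. By the claim,
$$\mathbb E[\mathrm{ALG}]\le V_k+W_k/q.$$
So some fixed input has $\mathbb E[\mathrm{ALG}]/\mathrm{OPT}\le V_k/W_k+1/q$. As $n,q\to\infty$, the right side tends to $1/(k+\frac12)$. Scaling all weights makes any additive constant negligible. ∎

## 4. Equal lengths: the upper bound in Theorem 3

The first arrival reveals the common length, which we scale to $1$. The interval $[x,x+1)$ has **site** $\lfloor x\rfloor$ and **offset** $x-\lfloor x\rfloor$. We use three facts.

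- Intervals at the same site intersect.
- Intervals whose sites differ by at least $2$ are disjoint.
- Intervals at sites $i$ and $i+1$, with offsets $u$ and $v$ respectively, are disjoint exactly when $u\le v$.

For the analysis, fix the input and an optimal solution $O$ of size $n$. Site $i$ is **occupied** if $O$ has an interval $S_i$ there. Let $F_i$ be the first interval to arrive at site $i$. Write $s_i$ and $f_i$ for the offsets of $S_i$ and $F_i$.

Call a pair $(i,i+1)$ of occupied sites **bad** if, at the first moment when both sites have received an interval, every interval received at $i$ intersects every interval received at $i+1$. In a bad pair, $f_i>f_{i+1}$. Let $D$ be the number of bad pairs.

We give one algorithm that does well when $D$ is small and another that does well when $D$ is large.

### Algorithm P

This algorithm uses a shifted grid, as in the equal-length streaming algorithm of [4]. Choose $\rho\in\{0,1,2\}$ uniformly. Handle each pair $(i,i+1)$ with $i\equiv\rho\pmod3$ separately, and reject intervals at the remaining sites. Different pairs cannot conflict.

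Within a pair, the *best* interval of the left site is the one with the smallest offset so far. The best interval of the right site is the one with the largest offset so far. Proceed as follows, and make no further changes once two intervals are held.

1. While only one site has received intervals, hold its best interval.
2. When the first interval of the other site arrives, accept it if it is disjoint from the held interval. Otherwise choose one of the two sites by a fair coin. Keep that site's best interval, which is either the held interval or the new one.
3. Continue to hold the best interval of the chosen site. Accept an interval at the other site as soon as one arrives that is disjoint from the held interval.

If at least one site of the pair is occupied, the profit is at least $1$. If both are occupied and the pair is not bad, Step 2 gives profit $2$.

If the pair is bad, consider the first arrival after which the two sites contain disjoint intervals. This arrival comes after Step 2 and does not depend on the coin. It is disjoint from the best interval of the opposite site, and that site was chosen with probability $1/2$. So the expected profit is at least $3/2$.

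Each occupied site lies in two pairs of consecutive sites, and each such pair is used with probability $1/3$. Therefore
$$\mathbb E[P]\ \ge\ \frac{2n-D/2}{3}\ =\ \frac{2n}{3}-\frac D6. \tag{1}$$

### Algorithm Q

Choose $\rho\in\{0,1,2,3\}$ uniformly, and call the sites $i\equiv\rho\pmod4$ **anchors**. At each anchor, keep the first interval forever and reject the rest.

The three sites between consecutive anchors form a **block**, with one middle site and two side sites. Every interval at a middle site is **admissible**. An interval at a side site is admissible if, when it arrives, the adjacent anchor already holds an interval disjoint from it.

In each block, run a separate copy of the randomized algorithm of Theorem 1 on the admissible intervals, and reject the others. Admissible intervals conflict neither with intervals held at anchors nor with other blocks. So the solution is feasible.

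Consider one block. Let $y\in\{0,1\}$ indicate whether its middle site is occupied. Let $a$ be the number of admissible intervals of $O$ at its side sites. If $y+a\ge1$, Theorem 1 gives expected profit at least
$$(y+a+1)/2\ \ge\ y+a/2.$$
The bound $y+a/2$ also holds when $y+a=0$.

Call a bad pair $(i,i+1)$ **useful** if $s_{i+1}\ge f_i$ or $s_i\le f_{i+1}$. Let $U$ be the number of useful pairs.

If $s_{i+1}\ge f_i$, then $S_{i+1}$ is disjoint from $F_i$. It must arrive after $F_i$, since otherwise the pair would not be bad. So $S_{i+1}$ is admissible when $i$ is an anchor. Symmetrically, if $s_i\le f_{i+1}$, then $S_i$ is admissible when $i+1$ is an anchor. A side site and its anchor determine the pair. Hence the sum of $a$ over all blocks and all four values of $\rho$ is at least $U$.

Each occupied site is an anchor for one value of $\rho$, where it yields profit $1$. It is a middle site for one other value. Thus
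$$\mathbb E[Q]\ \ge\ \frac{2n+U/2}{4}.$$

It remains to bound $U$. Take the occupied sites as vertices and the bad pairs as edges. This graph consists of $n-D$ paths, counting isolated vertices. Along each edge, $s_i\le s_{i+1}$ and $f_i>f_{i+1}$. So $s_i-f_i$ strictly increases along each path.

A bad pair that is not useful satisfies $f_{i+1}<s_i\le s_{i+1}<f_i$, and therefore
$$s_i-f_i<0<s_{i+1}-f_{i+1}.$$
This can happen at most once per path. Hence $D-U\le n-D$, that is, $U\ge2D-n$. It follows that
$$\mathbb E[Q]\ \ge\ \frac{3n}{8}+\frac D4. \tag{2}$$

### Combining the two

Run P with probability $3/5$ and Q with probability $2/5$. By (1) and (2),
$$\mathbb E[\mathrm{ALG}]\ \ge\ \frac35\left(\frac{2n}3-\frac D6\right)+\frac25\left(\frac{3n}8+\frac D4\right)=\frac{11}{20}\,n.$$
Together with Section 3.3, this proves Theorem 3. ∎

## 5. What remains open

The unweighted randomized ratio is now determined for unrestricted lengths and for every $k\ge2$. We have not determined the exact ratio for one length, or the leading constant in the weighted problem. Our algorithm also stores $O(\mathrm{OPT})$ intervals beyond its current solution. It therefore leaves open the question in [3] of whether a constant ratio is possible when only the current solution and some initial random bits are remembered.
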